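# The ergodic attractor of a scalar parabolic equation on the line is at most two-dimensional

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $u_t=u_{xx}+g(t,x,u,u_x)$ on the real line, with $g$ periodic in $t$ and $x$. Slijepčević proved that the union of the supports of all space-time invariant measures projects one-to-one into $\mathbb R^2$, provided that a certain density of zeros is finite. We remove this hypothesis and bound the density explicitly. We also prove that the inverse of the projection is Hölder continuous with every exponent less than one. Consequently the fractal dimension is at most two on every bounded interval, and the space-time topological entropy is zero. For autonomous equations we show that almost every solution is an equilibrium or is doubly periodic.

## 1. Introduction

### Setting

We study
$$u_t=u_{xx}+g(t,x,u,u_x),\qquad x\in\mathbb R, \tag{1}$$
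where $g$ is continuous, $1$-periodic in $t$ and $x$, and locally Lipschitz in $(u,u_x)$.

Fix $R_0>0$. Let $\mathcal A$ be the set of solutions on $\mathbb R^2$ with $|u|,|u_x|\le R_0$, with the topology of locally uniform convergence. By parabolic estimates, $\mathcal A$ is compact and metrizable, and convergence in $\mathcal A$ includes convergence of $u_x$. The translations
$$Su(x,t)=u(x+1,t),\qquad Tu(x,t)=u(x,t+1)$$
generate an action of $\mathbb Z^2$ on $\mathcal A$. The *ergodic attractor* $\mathcal E$ is the union of the supports of all Borel probability measures invariant under this action. It is closed, because countable convex combinations of invariant measures are invariant. Put
$$\Pi u=(u(0,0),u_x(0,0))\in\mathbb R^2 .$$

This contains the setting of [S2]. The invariant measures considered there are carried by the time-zero profiles of entire solutions that are uniformly bounded in $C^1(\mathbb R)$ [S2, Lemma B.2]. By backward uniqueness, $u\mapsto u(\cdot,0)$ is a homeomorphism of $\mathcal A$ onto its image. So for large $R_0$ the ergodic attractor of [S2] is identified with a subset of $\mathcal E$.

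Let $L$ be a Lipschitz constant of $g$ in $(u,u_x)$ on $[-R_0,R_0]^2$. Let $b_0,c_0\ge0$ be such that, on this set, $|\partial g/\partial u_x|\le b_0$ and $\partial g/\partial u\le c_0$ in the sense of difference quotients. Put
$$k_0=\tfrac12\Big(b_0+\sqrt{b_0^2+4c_0}\Big).$$

### Previous results

On the circle, planar embeddings of $\omega$-limit sets are due to Fiedler and Mallet-Paret [FM] for autonomous equations and to Tereščák [T] for time-periodic ones. Slijepčević [S2, Theorem 2.1] embedded the whole ergodic attractor. Cheng, Zhang and Zhou [CZZ] recently treated the components of the Birkhoff center for autonomous equations on the circle.

On the line, the best result known to me is the following. Let $z(w)$ be the number of zeros of $w(\cdot,0)$ in $[0,1)$, with the convention $z(0)=0$. Call $\mathcal E$ *non-degenerate* if, for each invariant measure $\mu$ and $\mu\times\mu$-almost every $(u,v)$, the spatial averages of $z(S^k(u-v))$ have a finite limit.

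> **Theorem** (Slijepčević [S2, Theorem 2.2]). If $\mathcal E$ is non-degenerate, then $\Pi$ is one-to-one on $\mathcal E$.

Whether non-degeneracy can be removed is left open in [S2, §14.1], and no modulus of continuity for $\Pi^{-1}$ is obtained there.

The space-time entropy was known to vanish for formally gradient equations [Z]. For autonomous equations its vanishing was deduced in [S1] from the conditional theorem above. In the time-periodic case, [S1] only identifies it with the entropy of a pair of commuting planar homeomorphisms. For other parabolic equations on the line it can be positive [MZ, TZ].

### New results

A *multiple zero* of $w$ is a point where $w=w_x=0$.

**Theorem 1.** *With no further assumptions, the following hold.*

**(a)** *If $u,v\in\mathcal E$ are distinct, then $u-v$ has no multiple zero in $\mathbb R^2$. In particular $\Pi$ is one-to-one on $\mathcal E$.*

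**(b)** *For all $\theta\in(0,1)$ and $\ell>0$ there is $C=C(\theta,\ell,L,R_0)$ such that*
$$\|u(\cdot,0)-v(\cdot,0)\|_{C^1[-\ell,\ell]}\le C\,|\Pi u-\Pi v|^\theta\qquad(u,v\in\mathcal E).$$
*Hence $\{u(\cdot,0)|_{[-\ell,\ell]}:u\in\mathcal E\}$ has upper box dimension at most $2$ in $C^1[-\ell,\ell]$, for every $\ell$.*

**(c)** *Every $S\times S$-invariant Borel probability measure $\nu$ on $\mathcal A\times\mathcal A$ satisfies*
$$\int z(u-v)\,d\nu(u,v)\le \frac{k_0}{\pi}.$$
*In particular $\mathcal E$ is always non-degenerate.*

**(d)** *The $\mathbb Z^2$-action on $\mathcal A$ has zero topological entropy.*

Part (c) does not require invariance in time. It also removes the non-degeneracy hypothesis from the description of $\mathcal E$ for Burgers-like equations in [S2, Theorem 2.3(ii)].

For $g=c_0u$ with $c_0>0$, the small equilibria $r\sin(\sqrt{c_0}\,x+\vartheta)$ all belong to $\mathcal E$. They show that the dimension $2$ in (b) is optimal, and that (c) is sharp when $b_0=0$.

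**Theorem 2.** *Suppose $g$ does not depend on $t$, and let $\mu$ be an invariant measure. Then $\mu$-almost every $u$ is either an equilibrium or satisfies*
$$u(x,t+p)=u(x,t),\qquad u(x+n,t)=u(x,t+s)$$
*for some $p>0$, some integer $n\ge1$ and some $s\in\mathbb R$.*

*If $g=g(u,u_x)$, then $\mu$-almost every $u$ is a wave $\phi(x-c_*t)$ with $\phi$ periodic or constant, and $\mathcal E$ is the closure of the set of such waves in $\mathcal A$.*

Theorem 1(b) comes from a Harnack-type inequality for sign-changing solutions of the linear equation
$$w_t=w_{xx}+b(x,t)w_x+c(x,t)w,\qquad |b|,|c|\le L, \tag{2}$$
with measurable coefficients.

**Theorem 3.** *Let $w$ solve (2) on $\mathbb R\times(-1,1)$, with $|w|\le1$ and with no multiple zero. For all $\theta\in(0,1)$ and $\ell>0$,*
$$\|w(\cdot,0)\|_{C^1[-\ell,\ell]}\le C(\theta,\ell,L)\,\big(|w(0,0)|+|w_x(0,0)|\big)^\theta .$$

Theorem 3 fails for $\theta=1$, as the heat kernels $(t+2)^{-1/2}e^{-(x-d)^2/(4t+8)}$ show when $d\to\infty$. I do not know whether $\theta=1$ is allowed in Theorem 1(b).

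### Method

The proof in [S2] uses a balance law for the number of zeros, which requires integrability. We count nodal domains instead. Each multiple zero ends a nodal domain, and no domain ends twice. A positive density of multiple zeros would therefore give on the order of $N^2$ domains of definite amplitude in a square of side $N$. An energy estimate allows only $O(N)$.

This comparison of volume with boundary follows the idea of Burton and Keane [BK]. The energy estimate is a parabolic version of Carleman's method for the Denjoy–Carleman–Ahlfors theorem [Ca].

For Theorem 3, we show that small Cauchy data at one point force small Cauchy data along a curve. We then spread this smallness using Poon's frequency function [P].

## 2. Preliminaries

An *$L$-solution* on $\mathbb R\times J$, with $J$ an open interval, is a bounded function that lies in $W^{2,1}_{p,\mathrm{loc}}$ for all $p<\infty$ and solves an equation of the form (2). Solving such an equation is equivalent to $|w_t-w_{xx}|\le L(|w|+|w_x|)$ almost everywhere.

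Let $\mathcal W$ be the space of $L$-solutions on $\mathbb R^2$ with $|w|,|w_x|\le1$, with the topology of locally uniform convergence of $w$ and $w_x$. If $u,v\in\mathcal A$, then $(u-v)/(2R_0)\in\mathcal W$, and its coefficients can be chosen with $|b|\le b_0$ and $c\le c_0$.

We use standard linear theory freely: the maximum principle, solvability of the Cauchy problem and interior $W^{2,1}_p$ estimates [Li]. In particular, for $0<r\le1$,
$$|w(x,t)|+r|w_x(x,t)|\le C(L)\,r^{-3/2}\|w\|_{L^2((x-r,x+r)\times(t-r^2,t))}. \tag{3}$$

We also use the following consequence of unique continuation and the local structure of zeros [A, Ch, P]; see also [S2, Lemma 4.1].

**Fact Z.** *Let $w\not\equiv0$ be an $L$-solution on $\mathbb R\times J$. For every $t\in J$ the zeros of $w(\cdot,t)$ are isolated. Every multiple zero lies in arbitrarily small closed rectangles with the following properties: $w\ne0$ on the vertical sides, all zeros on the horizontal sides are simple, and there are more zeros on the bottom than on the top.*

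Here and below, time is the vertical coordinate.

## 3. Counting nodal domains

A *nodal domain* of $w\in\mathcal W$ is a connected component of $\{w\neq0\}\subset\mathbb R^2$. The first lemma is a classical use of the maximum principle, as in [Ma].

**Lemma 4.** *Let $w\in\mathcal W$ and $t_0\in\mathbb R$.*

*(i) If two points of the line $t=t_0$ are joined by a path in $\{w\ne0,\ t\le t_0\}$, then $w\neq0$ on the segment between them.*

*(ii) If $\Omega$ is a nodal domain, then $\Omega\cap\{t\ge t_0\}$ is connected or empty.*

*Proof.* (i) Say $w\ge\eta>0$ on the path $\Gamma$, and let $t_-=\min_\Gamma t$. By the Jordan curve theorem, a point of the segment that is not on $\Gamma$ lies in a bounded component of $\{t\le t_0\}\setminus\Gamma$. The parabolic boundary of this component lies in $\Gamma$. Hence $w\ge\eta e^{-L(t-t_-)}>0$ in the component.

(ii) Join two points of $\Omega\cap\{t\ge t_0\}$ by a polygonal path in $\Omega$. By (i), each excursion below $t_0$ can be replaced by a horizontal segment in $\Omega$. ∎

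For $\sigma\in\{0,1\}$, let $n_\sigma(w,N,\varepsilon)$ be the number of components of $\{w\ne0,\ t\le\sigma N\}$ that contain a point of $[-N,N]\times[0,\sigma N]$ at which $|w|\ge\varepsilon$.

**Lemma 5.** *Fix $\varepsilon\in(0,1]$. As $N\to\infty$, uniformly over all $w\in\mathcal W$ whose coefficients satisfy $|b|\le b_0$ and $c\le c_0$,*
$$n_0(w,N,\varepsilon)\le 2N\Big(\frac{k_0}{\pi}+o(1)\Big),\qquad n_1(w,N,\varepsilon)=O(N).$$

Taking $b_0=c_0=L$, the second bound holds uniformly on $\mathcal W$.

*Proof.* Fix $\lambda\in(0,1)$. Implied constants depend only on $\lambda,\varepsilon,b_0,c_0$, and norms are in $L^2(\mathbb R)$.

Take $n$ of the components being counted, $\Omega_1,\dots,\Omega_n$, with corresponding points $(x_i,t_i)$. Put
$$\rho(x)=e^{-\lambda(|x|-N)_+},\qquad f_i=\rho\,|w|\,\mathbf 1_{\Omega_i}.$$
Since $w$ vanishes on the relative boundary of $\Omega_i$, the function $w\mathbf 1_{\Omega_i}$ is locally $H^1$ in $\{t<\sigma N\}$, with gradient $\mathbf 1_{\Omega_i}\nabla w$. Multiply (2) by $\rho^2w\mathbf 1_{\Omega_i}$, integrate in $x$ and use $|\rho'|\le\lambda\rho$. This gives
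$$\tfrac12\tfrac{d}{dt}\|f_i\|^2\le-\|\partial_xf_i\|^2+b_0\|\partial_xf_i\|\,\|f_i\|+(c_0+b_0\lambda+\lambda^2)\|f_i\|^2 .$$

Let $k_\lambda$ be the positive root of $-k^2+b_0k+c_0+b_0\lambda+\lambda^2$, and let $a=2k_\lambda-b_0>0$. This concave polynomial lies below its tangent at $k_\lambda$. So, whenever $\|f_i\|\neq0$,
$$\frac d{dt}\log\|f_i\|\le a(k_\lambda-\kappa_i),\qquad \kappa_i=\frac{\|\partial_xf_i\|}{\|f_i\|}. \tag{4}$$
In particular $e^{-ak_\lambda t}\|f_i(t)\|$ is nonincreasing.

Put $\tau=\sigma N+\sqrt N$. Since $|w_x|\le1$, we have $\|f_i(t_i)\|^2\ge(\varepsilon/2)^3$. Therefore
$$\|f_i(t)\|\ge m_N:=(\varepsilon/2)^{3/2}e^{-2ak_\lambda\tau}\qquad(-\tau\le t\le t_i).$$
Also $\|f_i\|^2\le\int\rho=2N+2/\lambda$. Integrating (4) over $[-\tau,t_i]$, we obtain
$$\int_{-\tau}^0\kappa_i\,dt\le k_\lambda(\tau+\sigma N)+O(\log N). \tag{5}$$

Next we bound $\sum_i\kappa_i$ from below. Define $d>0$ by $e^{-\lambda d}\int\rho=\lambda^2m_N^2$, so that $d=O(\tau)$. The functions $h_i=(f_i-e^{-\lambda d})_+$ vanish for $|x|\ge N+d$. Moreover $0\le f_i-h_i\le\min(\rho,e^{-\lambda d})$. Thus, for $-\tau\le t\le0$,
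$$\|f_i-h_i\|\le\lambda m_N\le\lambda\|f_i\|.$$
Let $\ell_i(t)$ be the measure of $\{x:h_i(x,t)>0\}$. Wirtinger's inequality on each component of this set gives
$$\|\partial_xf_i\|\ge\|\partial_xh_i\|\ge\frac{\pi}{\ell_i}\|h_i\|\ge\frac{(1-\lambda)\pi}{\ell_i}\|f_i\|.$$
The sets are disjoint, so $\sum_i\ell_i\le2(N+d)$. By Cauchy–Schwarz,
$$\sum_{i=1}^n\kappa_i(t)\ge\frac{(1-\lambda)\pi n^2}{2(N+d)}\qquad(-\tau\le t\le0).$$
Combining this with (5) yields
$$n\le\frac{2(N+d)}{(1-\lambda)\pi}\cdot\frac{k_\lambda(\tau+\sigma N)+O(\log N)}{\tau}.$$
For $\sigma=1$ the right side is $O(N)$. For $\sigma=0$ it equals $2N\big(\frac{k_\lambda}{(1-\lambda)\pi}+o(1)\big)$, and $k_\lambda\to k_0$ as $\lambda\to0$. ∎

**Proposition 6.** *Let $\nu$ be a $\mathbb Z^2$-invariant Borel probability measure on $\mathcal W$. Then no nonzero element of $\operatorname{supp}\nu$ has a multiple zero.*

*Proof.* Suppose $w_0\in\operatorname{supp}\nu\setminus\{0\}$ has one. Take a rectangle $Q$ of diameter less than $1$ as in Fact Z. After an integer translation, $Q\subset[0,2]^2$. Let $t'$ be its bottom time, and let $j$ be the number of zeros of $w_0$ on its top.

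There are ordered points $P_0,\dots,P_{j+1}$ on the bottom at which $w_0$ has alternating signs. Choose $\varepsilon>0$ and an open neighbourhood $U$ of $w_0$ such that every $w\in U$ has these properties:

- $w\ne0$ on the vertical sides of $Q$;
- $w$ has exactly $j$ zeros on the top;
- the numbers $w(P_i)$ alternate in sign, and $|w(P_i)|>\varepsilon$.

Let $w\in U$. Suppose every $P_i$ were joined to the top by a path in $Q\cap\{w\ne0\}$. Consecutive paths are disjoint, because $w$ has opposite signs on them. Their upper endpoints therefore occur in the same order as the $P_i$. This gives $j+1$ zeros on the top, which is impossible.

So some $P_i$ lies in a component $\mathcal C$ of $Q\cap\{w\ne0\}$ that misses the top. It also misses the vertical sides, since these are connected to the top. Thus $\mathcal C$ is a component of $\{w\ne0,\ t\ge t'\}$. By Lemma 4(ii), the nodal domain $\Omega$ containing it satisfies
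$$\Omega\cap\{t\ge t'\}=\mathcal C\subset Q. \tag{6}$$

Now let $w\in\mathcal W$ be arbitrary. Each $(k,l)\in\{1,\dots,N\}^2$ with $S^kT^lw\in U$ gives such a component in $Q+(k,l)$. These rectangles are disjoint. Two of the components cannot lie in the same nodal domain: by (6), the one whose bottom time is no later would contain the other. Hence
$$\sum_{k,l=1}^N\mathbf 1_U(S^kT^lw)\le n_1(w,N+2,\varepsilon)=O(N),$$
uniformly in $w$. Integration gives $N^2\nu(U)=O(N)$. So $\nu(U)=0$, which contradicts $w_0\in\operatorname{supp}\nu$. ∎

**Proof of Theorem 1(a).** Let $u\in\operatorname{supp}\mu_1$ and $v\in\operatorname{supp}\mu_2$, with $\mu_1,\mu_2$ invariant. Apply Proposition 6 to the image of $\mu_1\times\mu_2$ under the continuous equivariant map $(u,v)\mapsto(u-v)/(2R_0)$. ∎

**Proof of Theorem 1(c).** Write $w=(u-v)/(2R_0)$. Let $z_\varepsilon(w)$ count the zeros $x\in[0,1)$ of $w(\cdot,0)$ for which there is $y\in(x,x+1)$ with $w(\cdot,0)\ne0$ on $(x,y]$ and $|w(y,0)|>\varepsilon$. One may take $y$ rational, so $z_\varepsilon$ counts the points in the finite sections of a Borel set and is measurable. Zeros are isolated unless $w\equiv0$, so $z_\varepsilon\uparrow z$ as $\varepsilon\downarrow0$.

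By Lemma 4(i), the points $(y,0)$ associated with different zeros lie in different components of $\{w\ne0,\ t\le0\}$. Thus
$$\sum_{k=-N}^{N-1}z_\varepsilon(S^kw)\le n_0(w,N+1,\varepsilon).$$
Integrate, divide by $2N$ and apply Lemma 5. This gives $\int z_\varepsilon\,d\nu\le k_0/\pi$. Now let $\varepsilon\downarrow0$. Non-degeneracy follows from Birkhoff's ergodic theorem. ∎

## 4. The Harnack-type inequality

### 4.1. Spreading of smallness

**Lemma 7.** *Let $\theta\in(0,1)$ and $R\ge1$. There are $K=K(\theta,R)\geq 1$ and $M_0=M_0(\theta,R,L)$ with the following property. Let $M\ge M_0$, and let $w$ be an $L$-solution on $\mathbb R\times J$, where $J\supset(-K/M,R/M]$. Suppose that $|w|\le1$ everywhere and $|w(x,0)|\le e^{-M}$ for $|x|\le1$. Then*
$$|w|+|w_x|\le e^{-\theta M}\quad\text{on }[-R,R]\times[-R/M,R/M].$$

*Proof.* Put $\eta=(1-\theta)/3$ and $K_1=4R^2/\eta\ge12R$. Choose $K>K_1$ with $6\log(8K_1)\le\eta\log(K/K_1)$. Let
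$$s_0=\frac1{8M},\qquad s_1=\frac{K_1}M,\qquad s_2=\frac KM .$$
We may assume $w\not\equiv0$.

*Backward step.* We use the frequency function of Poon [P]. For $s\in[s_0,s_2]$, let $W$ and $f$ denote $w$ and $bw_x+cw$ at time $s_0-s$. Take inner products with respect to the measure $(4\pi s)^{-1/2}e^{-x^2/(4s)}dx$. Put
$$H=\|W\|^2,\qquad D=\|W_x\|^2,\qquad q=\frac{sD}H,\qquad \mathcal LW=-W_{xx}+\frac x{2s}W_x .$$
Here $H>0$ by Fact Z. Integration by parts gives $D=\langle\mathcal LW,W\rangle$ and $\|\mathcal LW\|^2=\|W_{xx}\|^2+D/(2s)$. Using $W_s=-W_{xx}-f$, we then get
$$H'=2\langle\mathcal LW-f,W\rangle,\qquad (sD)'=2s\langle\mathcal LW,\mathcal LW-f\rangle .$$
These identities hold for smooth functions, and extend to our regularity by mollification.

With $Y=\mathcal LW-f/2$ it follows that
$$q'=\frac{2s}{H^2}\Big(\|Y\|^2H-\langle Y,W\rangle^2-\tfrac14\|f\|^2H+\tfrac14\langle f,W\rangle^2\Big)\ge-\frac{s\|f\|^2}{2H}\ge-L^2(q+s).$$
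We also have $|sH'/H-2q|\le2L(\sqrt{sq}+s)$.

Let $h(s)=\log(M^2s^2H(s))$ and $F=sh'$. For large $M$ the number $s_2$ is small, and the last two inequalities give
$$q+1\le F\le3(q+1),\qquad q(s)+1\le2(q(s')+1)\quad(s\le s').$$
Hence $0<F(s)\le6F(s')$ for $s\le s'$. Integrating with respect to $\log s$, we find
$$h(s_1)-h(s_0)\le6\,\frac{\log(s_1/s_0)}{\log(s_2/s_1)}\big(h(s_2)-h(s_1)\big)\le\eta\big(h(s_2)-h(s_0)\big).$$

At $s=s_0$ the Gaussian measure of $\{|x|>1\}$ is at most $e^{-2M}$. So $H(s_0)\le2e^{-2M}$ and $h(s_0)\le-2M$. Also $h(s_2)\le2\log K$. We conclude that
$$H(s_1)\le K^2e^{-2(1-\eta)M}. \tag{7}$$

*Forward step.* Let $t_1=s_0-s_1$. For $t_1\le t\le R/M$ put
$$\beta(t)=4s_1-3(t-t_1)\ge s_1/2,\qquad \varphi=-x^2/\beta(t),\qquad E(t)=\int w^2e^\varphi dx .$$
Then $\varphi_t=-\frac34\varphi_x^2$. By Young's inequality,
$$E'=\int\big(\varphi_tw^2-2w_x^2-2\varphi_xww_x+2bww_x+2cw^2\big)e^\varphi dx\le\big(\tfrac32L^2+2L\big)E .$$
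We have $E(t_1)=\sqrt{4\pi s_1}\,H(s_1)$. For $|x|\le2R$ we have $-\varphi\le8R^2/s_1=2\eta M$. So (7) gives
$$\int_{-2R}^{2R}w(x,t)^2dx\le Ce^{-2(1-2\eta)M}\qquad(t_1\le t\le R/M).$$
Apply (3) with $r=M^{-1/2}$. This loses only a power of $M$. Since $1-2\eta>\theta$, the lemma follows. ∎

### 4.2. Proof of Theorem 3

It suffices to prove the inequality with exponent $\theta^3$, for each $\theta\in(0,1)$. Take $K=K(\theta,3)$ from Lemma 7, and put $A=24K+4$.

**Step 1: smooth coefficients.** It is enough to prove the inequality, with a constant depending only on $\theta,\ell,L$, under these assumptions:

- $b$ and $c$ are smooth, with bounded derivatives of all orders;
- $w$ is an $L$-solution on $\mathbb R\times(-\frac12,\frac12)$ with $|w|\le1$;
- $w$ has no multiple zero in $[-3A,3A]\times[-\frac14,\frac14]$.

To see this, mollify the original coefficients to get $b^j,c^j$, and solve the new equations with data $w(\cdot,-\frac12)$. The solutions $w^j$ are bounded by $e^L$ for $|t|\le\frac12$. The difference $w^j-w$ has zero initial data and forcing $(b^j-b)w_x+(c^j-c)w$. This forcing is uniformly bounded and tends to $0$ in $L^p_{\rm loc}$ for every $p<\infty$.

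Hence $(w^j,w^j_x)\to(w,w_x)$ locally uniformly. For large $j$, the functions $e^{-L}w^j$ satisfy the three assumptions, and the inequality passes to the limit.

**Step 2: coordinates for the Cauchy data.** Let $\psi_1,\psi_2$ solve (2) for $t>-\tau$, with
$$\psi_1(x,-\tau)=1,\qquad\psi_2(x,-\tau)=2+\tanh x .$$
By Duhamel's formula, for $|t|\le\tau$ they differ from their initial data by at most $C(L)\sqrt\tau$ in $C^1(\mathbb R)$. Fix $\tau=\tau(L)\in(0,\frac14)$ so small that on $\Sigma=\mathbb R\times(-\tau,\tau)$
$$\tfrac12\le\psi_i\le4,\qquad|\psi_{i,x}|\le2,$$
and the Wronskian $\psi_1\psi_{2,x}-\psi_2\psi_{1,x}$ is at least $\frac12$ at the origin.

The quotient of any solution of (2) by $\psi_i$ solves
$$y_t=y_{xx}+\tilde b\,y_x,\qquad\tilde b=b+2\psi_{i,x}/\psi_i,\qquad|\tilde b|\le L+8. \tag{8}$$
Differentiating (8) and using the maximum principle shows that $(\psi_2/\psi_1)_x>0$ throughout $\Sigma$. So there are unique smooth functions $a_1,a_2$ on $\Sigma$ with
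$$(w,w_x)=a_1\,(\psi_1,\psi_{1,x})+a_2\,(\psi_2,\psi_{2,x}).$$

Define $\delta$ and $M$ by
$$\delta=e^{-M}=9\big(|w(0,0)|+|w_x(0,0)|\big).$$
Then $|a_1|,|a_2|<\delta$ at the origin. If $M$ is below any fixed threshold, the desired inequality follows from (3). We therefore assume that $M$ is large in terms of $\theta,\ell,L$.

Put
$$Q=[-A,A]\times[-3K/M,\,3K/M].$$
The dilate $3Q$ lies in $\Sigma$, and $(a_1,a_2)\ne(0,0)$ on $3Q$. Call a point $(x_*,t_*)$ *good* if $|x_*|\le3A+1$, $|t_*|\le9K/M$, and
$$|w(x,t_*)|\le88\,\delta^\theta\qquad\text{for }|x-x_*|\le1 .$$

**Step 3: a dichotomy.**

*Claim. Let $\{i,j\}=\{1,2\}$ and $|r|\le\delta$. Let $P\in2Q$ satisfy $|a_1(P)|,|a_2(P)|\le\delta$, and suppose $a_j(P)$ is a regular value of $a_j$. Then either a good point exists, or there is $P'\in P+Q$ with $a_i(P')=r$ and $a_j(P')=a_j(P)$.*

To prove the claim, let
$$y=\frac{w-a_j(P)\psi_j}{\psi_i}.$$
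This function solves (8), and $|y|\le10$ and $|w|\le4|y|+4\delta$. Moreover
$$y=a_i+(a_j-a_j(P))\frac{\psi_j}{\psi_i},\qquad y_x=(a_j-a_j(P))\Big(\frac{\psi_j}{\psi_i}\Big)_x. \tag{9}$$
So $\{y_x=0\}=\{a_j=a_j(P)\}$ is a regular level set of $y_x$, and $y=a_i$ on it.

Parametrize its component through $P$ by the nonvanishing tangent field $(\dot x,\dot t)=(-y_{xt},y_{xx})$. On this curve $y_t=y_{xx}$, so
$$\dot y=y_{xx}^2\ge0 .$$
Where $\dot t=0$ we have $y_x=y_{xx}=0$. Differentiating (8) then gives $y_{xt}=y_{xxx}$, so
$$\ddot t=-y_{xt}^2<0 .$$
Thus every critical point of $t$ along the curve is a strict maximum. It follows that the curve is not a loop and that $t$ has at most one critical point on it. Being a closed subset of $\Sigma$, the curve leaves $P+Q$ in both directions.

Follow the curve from $P$ in the direction in which $y$ moves towards $r$. If $y$ reaches $r$ before the curve leaves $P+Q$, we have found $P'$. Otherwise we obtain an arc $\Gamma\subset P+Q$ from $P$ to the boundary of $P+Q$, along which $y$ is monotone and $|y|\le\delta$. Write $P=(x_P,t_P)$. There are two cases.

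*Case 1: $\Gamma$ ends on a vertical side,* say $x=x_P+A$. Put $x_*=x_P+A/2$ and $t_\pm=t_P\pm3K/M$. A subarc of $\Gamma$ joins the two vertical sides of the rectangle $[x_P,x_P+A]\times[t_-,t_+]$ within that rectangle.

For $M\ge L+8$, the function
$$\Psi=\delta+20\,e^{-MA/2}\,e^{2M^2(t-t_-)}\cosh\big(M(x-x_*)\big)$$
is a supersolution of (8). It dominates $|y|$ on $\Gamma$ and on the two vertical sides. By the maximum principle, every component of $\{|y|>\Psi\}$ in the rectangle meets the bottom. Such a component misses $\Gamma$, so it cannot also meet the top.

Hence, for $|x-x_*|\le1$,
$$|y(x,t_+)|\le\delta+20\,e^{M(-A/2+12K+1)}=21\delta .$$
So $(x_*,t_+)$ is good.

*Case 2: $\Gamma$ ends on a horizontal side.* Since $t$ has at most one critical point on $\Gamma$, the arc contains a smooth graph $x=\gamma(t)$, $t_1\le t\le t_2$, with $t_2-t_1=K/M$. The function $\alpha(t)=y(\gamma(t),t)$ is monotone and $|\alpha|\le\delta$. Hence $\int_{t_1}^{t_2}|\alpha'|\,dt\le2\delta$.

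Define
$$\zeta(x,t)=\big(y(x,t)-\alpha(t)\big)\mathbf 1_{\{x>\gamma(t)\}}.$$
Both $y-\alpha$ and $y_x$ vanish on the graph. So $\zeta\in W^{2,1}_{\infty,\rm loc}$ and
$$\zeta_t-\zeta_{xx}-\tilde b\,\zeta_x=-\alpha'(t)\mathbf 1_{\{x>\gamma(t)\}}.$$
Let $Z$ be the bounded solution of (8) on $\mathbb R\times(t_1,\tau)$ with initial value $\zeta(\cdot,t_1)$. The maximum principle gives $|Z|\le11$, and also $|Z-\zeta|\le2\delta$ for $t_1\le t\le t_2$. In particular $|Z(x,t_2)|\le2\delta$ for $x\le\gamma(t_2)$.

Apply Lemma 7 to $Z/11$, centred at $(\gamma(t_2)-1,t_2)$, with $R=3$ and with $L+8$ in place of $L$. For $\gamma(t_2)\le x\le\gamma(t_2)+2$ it gives $|Z(x,t_2)|\le11\delta^\theta$, and therefore $|y(x,t_2)|\le14\delta^\theta$. So $(\gamma(t_2)+1,t_2)$ is good. This proves the claim.

**Step 4: conclusion.** Suppose first that $a_2(\cdot,0)$ is constant near $0$. By (9), the solution $w-a_1(0,0)\psi_1-a_2(0,0)\psi_2$ then vanishes on an interval of the line $t=0$. By Fact Z it vanishes identically, and the inequality is immediate.

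Otherwise, Sard's theorem gives a point $P_0\in Q$ near the origin such that $|a_1(P_0)|,|a_2(P_0)|\le\delta$ and $a_2(P_0)$ is a regular value of $a_2$. The compact set $(a_1,a_2)(3Q)$ does not contain $(0,0)$. So we can choose a regular value $r$ of $a_1$ with $|r|\le\delta$ and
$$(r,0)\notin(a_1,a_2)(3Q).$$

Assume there is no good point. The claim gives $P_1\in2Q$ with $a_1(P_1)=r$ and $a_2(P_1)=a_2(P_0)$. Apply it again at $P_1$, with the indices exchanged and with target value $0$. It gives $P_2\in3Q$ with $(a_1,a_2)(P_2)=(r,0)$, a contradiction.

So a good point exists. For large $M$ we have $88\delta^\theta\le e^{-\theta^2M}$. Apply Lemma 7 to $w$, centred at the good point, with $\theta^2M$ in place of $M$ and with $R=3A+1+\ell$. Since $R\ge9K$, the resulting rectangle contains $[-\ell,\ell]\times\{0\}$. There we get $|w|+|w_x|\le\delta^{\theta^3}$. ∎

**Proof of Theorem 1(b).** If $u\neq v$, then by part (a) Theorem 3 applies to $(u-v)/(2R_0)$. This gives the inequality. A $\theta$-Hölder image of a bounded planar set has upper box dimension at most $2/\theta$. Let $\theta\to1$. ∎

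## 5. Zero space-time entropy

We prove Theorem 1(d). The argument uses the fact that the exponent in part (b) does not deteriorate as $\ell$ grows.

By the variational principle for $\mathbb Z^2$-actions [Mi], the topological entropy is the supremum of the entropies of the invariant measures. So $\mathcal A$ and $\mathcal E$ have the same entropy. Let $\mathcal N(\varepsilon,N)$ be the largest cardinality of a subset of $\mathcal E$ that is $\varepsilon$-separated in $C([0,N]^2)$. It suffices to show that $\log\mathcal N(\varepsilon,N)=o(N^2)$ for every $\varepsilon>0$.

Put $\Lambda=2L+3$ and $\delta=e^{-(2L+2)N}$. Suppose $u,v\in\mathcal E$ satisfy
$$|u(x,0)-v(x,0)|\le\delta\qquad\text{for }|x|\le\Lambda N. \tag{10}$$
By comparison, for $t\ge0$,
$$|u-v|\le e^{(2L+1)t}\big(\delta+4R_0e^{-\Lambda N}\cosh x\big).$$
On $[0,N]^2$ the right side is at most $(1+4R_0)e^{-N}$, which is less than $\varepsilon$ for large $N$.

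Fix an integer $\ell\ge1$, and let $C$ be the constant of Theorem 1(b) for $\theta=\frac12$. Partition $[-R_0,R_0]^2$ into at most $C_\ell\,\delta^{-4}$ cells of diameter at most $(\delta/C)^2$. If $\Pi S^{k\ell}u$ and $\Pi S^{k\ell}v$ lie in the same cell for every integer $|k|\le\Lambda N/\ell$, then (10) holds. Therefore, for large $N$,
$$\mathcal N(\varepsilon,N)\le\big(C_\ell\,\delta^{-4}\big)^{2\Lambda N/\ell+1}.$$
It follows that
$$\limsup_{N\to\infty}\frac{\log\mathcal N(\varepsilon,N)}{N^2}\le\frac{8\Lambda(2L+2)}{\ell}.$$
Let $\ell\to\infty$. ∎

## 6. Autonomous equations

We prove Theorem 2. For real $s$, put $T^su(x,t)=u(x,t+s)$. These maps commute with the $\mathbb Z^2$-action, so they preserve $\mathcal E$.

**A planar vector field.** For $u\in\mathcal A$, the quotients $(T^hu-u)/h$ are $L$-solutions. Their $L^2$ norms on unit squares are bounded uniformly in $u$, $h$ and the square, because this is true of $u_t$. Interior estimates and compactness now show that $u_t$ is an $L$-solution, and that for a suitable constant $C$ the map $u\mapsto u_t/C$ is continuous from $\mathcal A$ to $\mathcal W$.

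By Proposition 6, each $u\in\mathcal E$ satisfies either $u_t\equiv0$ or $\Pi u_t\ne0$. By Theorem 1(a), the formula $V(\Pi u)=\Pi u_t$ therefore defines a continuous vector field on $\Pi(\mathcal E)$ that vanishes only at equilibria. The curves $s\mapsto\Pi T^su$ are $C^1$ integral curves of $V$.

By Poincaré recurrence, $\mu$-almost every $u$ lies in $\mathcal E$ and is recurrent under $T$ and under every $S^n$, $n\ge1$. Fix such a $u$ that is not an equilibrium.

**Periodicity in time.** This is the classical Poincaré–Bendixson argument; compare [FM]. If $u$ is not time-periodic, then $\gamma(s)=\Pi T^su$ is injective. Take a segment $I$ centred at $\gamma(0)$ and perpendicular to $V(\gamma(0))$. Choose it so short that $V$ points strictly to the same side of $I$ at every point of $I\cap\Pi(\mathcal E)$.

All crossings of $I$ by $\gamma$ are then transversal and in the same direction. By the Jordan curve theorem, successive crossing points are strictly monotone along $I$. On the other hand, $T^{n_k}u\to u$ for some $n_k\to\infty$. This produces crossings at times $n_k+o(1)$ whose positions converge to $\gamma(0)$, a contradiction. So $u$ is time-periodic.

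**The second period.** By Theorem 1(a), for every real $x$ the set
$$\Gamma_x=\{(u(x,t),u_x(x,t)):t\in\mathbb R\}$$
is a Jordan curve. Its parametrization over one minimal period depends continuously on $x$. By recurrence, choose $n\ge1$ with $S^nu$ so close to $u$ that $\Gamma_n$ winds around a given point enclosed by $\Gamma_0$.

Suppose $S^nu$ is not a time translate of $u$. By Theorem 1(a), $\Gamma_x\cap\Gamma_{x+n}=\emptyset$ for all real $x$. The disjoint curves $\Gamma_0$ and $\Gamma_n$ enclose a common point, so they are nested. By continuity of winding numbers, $\Gamma_x$ and $\Gamma_{x+n}$ are nested in the same order for all $x$.

Hence $\Gamma_n$ separates $\Gamma_0$ from every $\Gamma_{jn}$ with $j\ge2$. This contradicts recurrence under $S^n$. So $S^nu=T^su$ for some $s$.

**The case $g=g(u,u_x)$.** A spatially recurrent equilibrium is a recurrent orbit of a planar autonomous ODE, so it is periodic or constant.

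For the solution $u$ considered above, let $G\subset\mathbb R^2$ be the closed group of translations that fix $u$. It contains a lattice. Since $\mathcal E$ is now invariant under all translations, $\Pi$ embeds $\mathbb R^2/G$ in the plane. A two-dimensional torus does not embed in the plane, so $G$ is not discrete and contains a line.

This line is not the $x$-axis, because $\dot u=g(u,0)$ has no nonconstant periodic solution. Thus $u=\phi(x-c_*t)$, and $\phi$ is periodic because $G$ contains a lattice.

Conversely, each periodic or constant wave in $\mathcal A$ lies in the support of the Haar measure on its translation orbit. Since $\mathcal E$ is closed, it is the closure of the set of these waves. ∎

## 7. The abstract conjecture of [S2] is false

A purely ergodic-theoretic way to remove non-degeneracy was proposed in [S2, Conjecture 14.1]. Let $\sigma,\tau$ be commuting probability-preserving maps, and let $\varphi,\zeta,\delta$ be real-valued measurable functions with $\zeta,\delta\ge0$. The conjecture asserts that
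$$\varphi\circ\sigma-\varphi+\zeta\circ\tau-\zeta\ge\delta\quad\text{a.e.}$$
implies $\delta=0$ a.e. The standard model of coalescing random walks gives a counterexample.

At each site of $\mathbb Z^2$, independently draw an arrow to the right or upwards, each with probability $\frac12$. Let $\sigma,\tau$ be the two shifts. The sites whose paths reach the origin in exactly $k$ steps form an interval of an antidiagonal. While this interval is nonempty, its cardinality changes with $k$ by independent increments $-1,0,1$, with probabilities $\frac14,\frac12,\frac14$. It therefore reaches $0$ almost surely. So only finitely many paths pass through any given site.

Let $\varphi$ and $\zeta$ be the numbers of paths that enter the origin from the left and from below. Exactly one more path leaves the origin than enters it. Hence
$$\varphi\circ\sigma-\varphi+\zeta\circ\tau-\zeta=1\quad\text{a.s.}$$

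A stationary balance law can thus have positive dissipation when its densities are not integrable. For equation (1), Lemma 5 is what excludes this.
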